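\documentclass{amsart}
\usepackage{amssymb,a4wide,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fs}{\mathfrak{s}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
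\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Monodromy and modularity of type $A_1$ motivic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{\rho_\lambda\}_\lambda$ be the semisimplified cohomology of a smooth projective variety over $\Q$, with algebraic monodromy groups $\bG_\lambda$. Suppose that $\bG_{\lambda_0}$ is connected and of type $A_1$ for one sufficiently large $\lambda_0$. Assuming neither automorphy, nor irreducibility, nor regularity, we show that
\begin{itemize}
\item $\bG_{\lambda,\C}\subset\GL_{n,\C}$ is the same for every $\lambda$ up to conjugacy;
\item $\{\rho_\lambda\}_\lambda$ is a sum of compatible systems built from newforms, each irreducible at every $\lambda$.
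\end{itemize}
There is a version over totally real fields. The new ingredient is a case of the unramified Fontaine--Mazur conjecture that holds over every number field, at every prime and in every dimension: a representation with Hodge--Tate weights zero that is a difference or a quotient of cohomology groups has finite image.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $X$ a smooth projective variety over $K$. The semisimplifications of the groups $H^i(X_{\overline K},\Qb_\ell)$ form a compatible system
\begin{equation}\label{cs}
\{\rho_\lambda:\Gal_K\to\GL_n(\Qb_\ell)\}_\lambda ,
\end{equation}
which we index by the embeddings $\lambda:\Qb\to\Qb_\ell$. It is \emph{of geometric type} (Definition \ref{geom}), as are the systems attached to regular algebraic polarized cuspidal automorphic representations. Write $\bG_\lambda$ for the Zariski closure of the image of $\rho_\lambda$. A conjecture of Serre \cite{Ser94} predicts that $\bG_\lambda$ does not depend on $\lambda$. In particular, a decomposition of one $\rho_{\lambda_0}$ should be shared by all the others.

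The component group and the formal bi-character are known to be independent of $\lambda$ \cite{Ser81,Hui13}, and so is the maximal potentially abelian quotient \cite{BH26}. Larsen and Pink \cite{LP92} obtained more at a density one set of primes. Most other work concerns abelian varieties \cite{Pin98}, small $n$ \cite{Hui23a,Hui23b,Sha26}, or systems with distinct Hodge--Tate numbers \cite{PT15,FW25,Dai26,Lee26}.

The closest result is due to Hui and Lee \cite{HL24}. They prove independence at every $\lambda$ for regular polarized automorphic systems over totally real fields. They assume that one member is irreducible with connected monodromy group of type $A_1$, and they restrict its tensor factors. Here we treat systems that are not known to be automorphic, that may be reducible, and whose Hodge numbers may be arbitrarily large.

By a \emph{simple factor} of $\bG_\lambda$ we mean a simple ideal $\fs$ of $\Lie\bG_\lambda$. The group is \emph{of type $A_1$} if all its simple factors are isomorphic to $\mathfrak{sl}_2$. An open subgroup of $\Gal_K$ acts on $\fs$ by conjugation, and we call this de Rham representation $\phi_\fs$. We say that $\fs$ is
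\begin{itemize}
\item \emph{stable} if all of $\Gal_K$ preserves it, which is automatic when $\bG_\lambda$ is connected;
\item \emph{ramified} if $\phi_\fs$ has a nonzero Hodge--Tate number.
\end{itemize}
By Sen \cite{Sen73}, $\fs$ is ramified exactly when some inertia group above $\ell$ has infinite image under $\phi_\fs$. A stable factor $\fs\simeq\mathfrak{sl}_2$ is \emph{regular} if $\phi_\fs$ has three distinct Hodge--Tate numbers at each embedding of $K$. It is \emph{odd} if every complex conjugation acts nontrivially on it.

\begin{theorem}\label{mainQ}
Let $\{\rho_\lambda\}_\lambda$ be a compatible system of $\Q$ of geometric type. There is a constant $C$, depending only on the system, with the following property. Suppose that one $\lambda_0$, of residue characteristic $\ell_0$, satisfies the two conditions below.
\begin{enumerate}[\normalfont(a)]
\item Every ramified simple factor of $\bG_{\lambda_0}$ is stable and isomorphic to $\mathfrak{sl}_2$.
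\item Either $\ell_0>C$, or $\ell_0\geq5$ and every ramified simple factor is odd.
\end{enumerate}
Then the following are true.
\begin{enumerate}[\normalfont(i)]
\item Every $\bG_\lambda$ is of type $A_1$, and the subgroups $\bG^\circ_{\lambda,\C}$ of $\GL_{n,\C}$ are all conjugate.
\item Let $r$ be the semisimple rank. There are non-CM newforms $f_1,\dots,f_r$ of weight at least two, integers $k_{ij}\geq0$, and potentially abelian compatible systems $\{\tau_{i,\lambda}\}_\lambda$ such that, for every $\lambda$,
\begin{equation}\label{dec}
\rho_\lambda\simeq\bigoplus_i\Sym^{k_{i1}}(\rho_{f_1,\lambda})\otimes\cdots\otimes\Sym^{k_{ir}}(\rho_{f_r,\lambda})\otimes\tau_{i,\lambda}.
\end{equation}
\item Each summand in \eqref{dec} is irreducible for every $\lambda$ and residually irreducible for almost all $\lambda$.
\end{enumerate}
\end{theorem}

The base change in (i) is along any isomorphism $\Qb_\ell\simeq\C$. Condition (a) places no restriction on the simple factors that are not ramified. We prove that there are none.

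\begin{corollary}\label{corX}
Let $X$ be smooth and projective over $\Q$, and suppose that the monodromy groups $\bG_\ell$ of $V_\ell=H^i(X_{\Qb},\Qb_\ell)^{\mathrm{ss}}$ are connected. Then $\bG_\ell$ is of type $A_1$ either for finitely many $\ell$ or for all $\ell$. In the second case the conclusions of Theorem \ref{mainQ} hold, and moreover:
\begin{enumerate}[\normalfont(i)]
\item for all $m\geq0$ and $j\in\Z$, the dimension of $(V_\ell^{\otimes m}(j))^{\Gal_\Q}$ is independent of $\ell$;
\item for every prime $p$, the Frobenius semisimplification of the Weil--Deligne representation of $H^i(X_{\Qb},\Qb_\ell)$ at $p$ is pure of weight $i$ and is independent of $\ell\neq p$.
\end{enumerate}
\end{corollary}

Over $\Q$, a stable ramified factor $\mathfrak{sl}_2$ is automatically regular. Over a totally real field we have to assume this. It is much weaker than regularity of $\rho_{\lambda_0}$.

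\begin{theorem}\label{mainK}
Let $K$ be totally real and let $\{\rho_\lambda\}_\lambda$ be a compatible system of $K$ of geometric type. There is a constant $C$ with the following property. Suppose that, for one $\lambda_0$ with $\ell_0>C$, every ramified simple factor of $\bG_{\lambda_0}$ is stable, isomorphic to $\mathfrak{sl}_2$ and regular. Then:
\begin{enumerate}[\normalfont(i)]
\item every $\bG_\lambda$ is of type $A_1$, and the subgroups $\bG^\circ_{\lambda,\C}$ of $\GL_{n,\C}$ are all conjugate;
\item for almost all $\lambda$, every irreducible constituent of $\rho_\lambda$ is residually irreducible.
\end{enumerate}
\end{theorem}

The method of \cite{HL24} is to place each $\phi_\fs$ in a compatible system by an automorphy theorem, and we follow it for the ramified factors. Without regularity there may also be factors whose Hodge--Tate numbers all vanish. The unramified Fontaine--Mazur conjecture \cite{FM95} forbids such factors. For subquotients of cohomology, Kisin and Wortmann \cite{KW03} deduce this from other conjectures on motives. We prove unconditionally the cases that we need.

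\begin{theorem}\label{FM}
Let $K$ be any number field and let $\lambda_0$ be arbitrary.
\begin{enumerate}[\normalfont(i)]
\item Let $\rho_1,\rho_2,\rho_3$ be compatible systems of $K$ of geometric type with $\rho_1\neq0$. Let $\sigma$ be a representation of $\Gal_K$ such that
$$(\rho_{1,\lambda_0}\otimes\sigma)\oplus\rho_{2,\lambda_0}\simeq\rho_{3,\lambda_0}.$$
If all Hodge--Tate numbers of $\sigma$ are zero, then $\sigma$ has finite image.
\item Let $\{\rho_\lambda\}_\lambda$ be of geometric type. Suppose that for every ramified simple factor $\fs$ of $\bG_{\lambda_0}$, the representation $\phi_\fs$ is, over some finite extension of $K$, the $\lambda_0$-member of a system of geometric type. Then every simple factor of $\bG_{\lambda_0}$ is ramified.
\end{enumerate}
\end{theorem}

Neither $\sigma$ nor an unramified factor is assumed to lie in a compatible system. The proof uses the squared length of the Hodge--Tate cocharacter, which is independent of $\lambda$ even when its conjugacy class is not known to be. Subtracting the squared lengths of the known components shows that the remaining component vanishes at every $\lambda$. We finish with Serre's Frobenius tori \cite{Ser81}. The comparison of Frobenius tori with Hodge--Tate cocharacters is due to Pink \cite{Pin98}.

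\begin{remark}
Let $X$ and $Y$ be smooth and projective over any number field, with $h^{a,b}(X)=h^{a,b}(Y)$ whenever $a+b=2i$ and $a\neq b$. Suppose that $H^{2i}(Y)^{\mathrm{ss}}$ embeds in $H^{2i}(X)^{\mathrm{ss}}$ for one $\ell$. By Theorem \ref{FM}(i) the complement is a Tate twist of an Artin representation. Comparing Frobenius traces then gives such an embedding for every $\ell$.
\end{remark}

\begin{remark}
We do not prove Serre's conjecture in general, nor in all cases of type $A_1$. The cases left open are those where the automorphy theorems we use do not apply to a ramified factor. Examples are even factors at small primes, factors of partial weight one, and factors defined only over a field that is not totally real.
\end{remark}

Section \ref{prelim} collects the definitions, the results we quote, and a lemma on Frobenius tori. Theorem \ref{FM} is proved in Section \ref{secFM} and Theorem \ref{mainK} in Section \ref{secK}. Section \ref{secQ} contains the proofs of Theorem \ref{mainQ} and Corollary \ref{corX}.

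\section{Preliminaries}\label{prelim}

\subsection{Compatible systems}

We regard $\Qb$ as a subfield of $\C$. The letter $\lambda$ denotes an embedding $\Qb\to\Qb_\ell$, and we write $\lambda\mid\ell$. ``Almost all $\lambda$'' excludes finitely many $\ell$. Frobenius elements are geometric, and the cyclotomic character has Hodge--Tate number $-1$.

\begin{definition}
A \emph{compatible system} of $K$ is a family \eqref{cs} of continuous semisimple representations for which there are a number field $E\subset\Qb$, a finite set $S$ of places of $K$, and polynomials $\Phi_v\in E[T]$ with the following property. If $v\notin S$ and $v\nmid\ell$, then $\rho_\lambda$ is unramified at $v$ and $\rho_\lambda(\Frob_v)$ has characteristic polynomial $\lambda(\Phi_v)$.
\end{definition}

\begin{definition}\label{geom}
A compatible system is \emph{of geometric type} if, after enlarging $S$, it has the following properties.
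\begin{enumerate}[\normalfont(G1)]
\item Each $\rho_\lambda$ is de Rham at every $v\mid\ell$, and crystalline there if $v\notin S$. For $\tau:K\to\Qb$, the multiset of Hodge--Tate numbers of $\rho_\lambda$ at $\lambda\circ\tau$ is independent of $\lambda$.
\item If $v\notin S$, $K_v=\Q_p$ and $\lambda\mid p$, then the Frobenius of $D_\cris(\rho_\lambda|_{\Gal_{K_v}})$ has characteristic polynomial $\lambda(\Phi_v)$.
\item For each root $\alpha$ of $\Phi_v$ there is $w\in\Z$ such that all conjugates of $\alpha$ have absolute value $q_v^{w/2}$, where $q_v$ is the norm of $v$.
\item There is a finite extension $K'/K$ such that, for all $\lambda$, the inertia groups of $K'$ at places prime to $\ell$ act unipotently.
\end{enumerate}
\end{definition}

This class is closed under sums, tensor products, duals, conjugation of the coefficients, and restriction to finite extensions. It contains the following systems.
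\begin{itemize}
\item The semisimplified cohomology of a smooth projective variety. This follows from the Weil conjectures, the $p$-adic comparison theorems, \cite{KM74} and \cite[Proposition 6.3.2]{Ber97}.
\item The system of an algebraic Hecke character. Every de Rham character of $\Gal_K$ belongs to such a system \cite[Chapter III]{Ser98}.
\item The system $\{\rho_{f,\lambda}\}_\lambda$ of a newform of weight at least two \cite{Car86,Sch90}, and its trace zero adjoint.
\item The system of a regular algebraic polarized cuspidal automorphic representation \cite[Theorem 2.1.1]{BLGGT14}.
\end{itemize}
We call a system \emph{orthogonal} if each member preserves a nondegenerate symmetric form up to scalars. Over a totally real field, the three-dimensional systems in the last item are orthogonal, again by \cite[Theorem 2.1.1]{BLGGT14}.

\subsection{Automorphic Galois representations}

The first statement below is a special case of \cite[Theorem C]{BLGGT14}, with potential diagonalizability supplied by \cite[Lemma 1.4.3]{BLGGT14}. Its last sentence is \cite[Proposition A]{Tay12}.

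\begin{theorem}\label{potaut}
Let $K$ be totally real and let $\ell\geq11$ be unramified in $K$. Let $\phi:\Gal_K\to\SO_3(\Qb_\ell)$ be continuous, unramified almost everywhere and crystalline above $\ell$. Suppose that at each embedding $\phi$ has three distinct Hodge--Tate numbers in $[-h,h]$, where $2h\leq\ell-2$. Suppose also that the reduction of $\phi$ is irreducible on $\Gal_{K(\zeta_\ell)}$. Then there is a finite totally real extension $K'/K$ such that $\phi|_{\Gal_{K'}}$ is attached to a regular algebraic polarized cuspidal automorphic representation of $\GL_3(\A_{K'})$. Every complex conjugation has trace $\pm1$ under $\phi$.
\end{theorem}

The next theorem is the odd regular case of the Fontaine--Mazur conjecture. It is due to Skinner--Wiles, Kisin, Emerton, Hu--Tan and Pan, and it uses the work of Khare--Wintenberger.

\begin{theorem}[{\cite[Theorem 1.0.4]{Pan22}}]\label{Pan}
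Let $\ell\geq5$ and let $\sigma:\Gal_\Q\to\GL_2(\Qb_\ell)$ be continuous, irreducible, odd, unramified almost everywhere, and de Rham at $\ell$ with distinct Hodge--Tate numbers. Then $\sigma$ is a twist of the representation attached to a newform of weight at least two.
\end{theorem}

\subsection{$\lambda$-independence and residual images}

\begin{theorem}[{\cite{Ser81}, \cite[Theorem 3.19 and Remark 3.22]{Hui13}}]\label{indep}
In a compatible system, the kernel of $\Gal_K\to\bG_\lambda/\bG_\lambda^\circ$, the rank of $\bG_\lambda$ and the semisimple rank of $\bG_\lambda$ do not depend on $\lambda$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Hui23a}}]\label{resid}
Let $\{\rho_\lambda\}_\lambda$ be of geometric type. For almost all $\lambda$, every irreducible subrepresentation of $\rho_\lambda$ whose monodromy group is of type $A_1$ is residually irreducible.
\end{theorem}

The cited theorem has three hypotheses. The tame inertia weights must be bounded, which follows from (G1) and Fontaine--Laffaille theory. The system must be potentially semistable away from $\ell$, which is (G4). Its members must be defined over the completions of one number field, which is \cite[Theorem 1.3(i)]{BH26}.

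\subsection{Frobenius tori}\label{tori}

Let $\psi_\lambda=\rho_{1,\lambda}\oplus\cdots\oplus\rho_{m,\lambda}$ be a sum of systems of geometric type, which we call the \emph{blocks}. Let $n_j$ be their dimensions and $n=\sum n_j$. The monodromy group $\bH_\lambda$ of $\psi_\lambda$ is a reductive subgroup of $\prod_j\GL_{n_j}$. In this subsection we assume that all $\bH_\lambda$ are connected. By Theorem \ref{indep} this holds after a finite extension of $K$.

Let $\mathbf D=\mathbb G_m^n$ be the diagonal torus, and let $\Sigma=\prod_jS_{n_j}$ permute the coordinates within each block. A subtorus $\bT\subset\mathbf D$ is determined by the subspace $X_*(\bT)_\Q\subset\Q^n$, so it makes sense over any field.

We will use one consequence of weak admissibility:
\begin{itemize}
\item[$(*)$] for a crystalline representation of $\Gal_{\Q_p}$, the valuations of the eigenvalues of Frobenius on $D_\cris$ lie between the least and the greatest Hodge--Tate number.
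\end{itemize}
The next lemma is Serre's argument \cite{Ser81}, adapted to blocks.

\begin{lemma}\label{torus}
There are a place $v\notin S$ with $K_v=\Q_p$, a subtorus $\bT\subset\mathbf D$ and a point $t\in\bT(\Qb)$ such that the following hold after conjugating each $\psi_\lambda$ in $\prod_j\GL_{n_j}$.
\begin{enumerate}[\normalfont(i)]
\item $\bT$ is a maximal torus of $\bH_\lambda$ for every $\lambda$.
\item If $\lambda\mid p$ and $\theta$ is an algebraic representation of $\bH_\lambda$, then Frobenius on $D_\cris(\theta\circ\psi_\lambda|_{\Gal_{K_v}})$ has the same eigenvalues as $\theta(\lambda(t))$.
\item The vectors $\nu_\lambda=(\mathrm{ord}_p\,\lambda(t_i))_{1\leq i\leq n}$, for $\lambda\mid p$, span $X_*(\bT)_\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the places $v\notin S$ with $K_v=\Q_p$. They have density one. For each of them, list the Frobenius eigenvalues block by block as a point $t_v\in\mathbf D(\Qb)$. Let $\bT_v$ be the identity component of the Zariski closure of the group generated by $t_v$.

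A character $a\in\Z^n$ is trivial on $\bT_v$ if and only if $t_v^a$ is a root of unity. The number $t_v^a$ is a unit away from $p$, because Galois images are compact. If $a$ is orthogonal to all the $\nu_\lambda$ with $\lambda\mid p$, then $t_v^a$ is an algebraic unit. By (G3) all its conjugates then have absolute value one, so it is a root of unity. The converse is clear. This proves (iii) for every $\bT_v$.

The degree of $\Q(t_v)$ is bounded independently of $v$. So the coordinates of the $\nu_\lambda$ have bounded denominators, and they are bounded in size by $(*)$. Hence only finitely many tori $\bT_v$ occur. The bound on the degree also bounds the orders of the roots of unity in $\Q(t_v)$. Thus there is one $N\geq1$ with $t_v^N\in\bT_v$ for all $v$.

Let $d$ be the common rank of the $\bH_\lambda$, so that $\dim\bT_v\leq d$. Fix $\lambda$. Consider the map $\bH_\lambda\to\mathbf D/\Sigma$ sending $h$ to the characteristic polynomials of the blocks of $h^N$. Its image has dimension $d$. By Chebotarev's theorem the images of our Frobenius elements are Zariski dense in it. These lie in the images of the finitely many $\bT_v$. So $\dim\bT_v=d$ for some $v$. Fix this $v$ and put $t=t_v$ and $\bT=\bT_v$.

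If $\lambda\nmid p$, put $F_\lambda=\psi_\lambda(\Frob_v)$. If $\lambda\mid p$, then $D_\cris$ at $v$ is a $\Qb_p$-linear fiber functor on the representations of $\bH_\lambda$, and it is isomorphic to the forgetful functor. The crystalline Frobenius therefore defines an element $F_\lambda\in\bH_\lambda(\Qb_p)$. In both cases, using (G2) in the second, we may conjugate so that the semisimple part of $F_\lambda$ is $\lambda(t)$. Then $\bT\subset\bH_\lambda$ is a torus of dimension $d$, hence a maximal one. It contains $\lambda(t)$, since a maximal torus of a connected reductive group is its own centralizer. This gives (i) and (ii).
\end{proof}

For $\tau:K\to\Qb$, the Hodge--Tate grading at $\lambda\circ\tau$ defines a conjugacy class of cocharacters of $\bH_\lambda$. We choose a representative $\mu_{\lambda,\tau}\in X_*(\bT)$. Its weights on an algebraic representation $\theta$ are the Hodge--Tate numbers of $\theta\circ\psi_\lambda$ at $\lambda\circ\tau$. By (G1), the $\Sigma$-orbit of $\mu_{\lambda,\tau}$ in $\Z^n$ is independent of $\lambda$.

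\section{Unramified factors}\label{secFM}

\subsection{A vanishing criterion}

We keep the notation of Section \ref{tori}.

\begin{proposition}\label{key}
Let $q$ be a $\Sigma$-invariant quadratic form on $\Q^n$ whose restriction to $X_*(\bT)_\Q$ is positive semidefinite. Suppose that for one $\lambda_0$ we have $q(\mu_{\lambda_0,\tau})=0$ for all $\tau$. Then $q$ vanishes on $X_*(\bT)_\Q$.
\end{proposition}

\begin{proof}
By semidefiniteness, $R=\{x\in X_*(\bT)_\Q: q(x)=0\}$ is a subspace. The $\Sigma$-invariance of $q$ has two consequences for every $\lambda$. First, $q(\mu_{\lambda,\tau})=q(\mu_{\lambda_0,\tau})=0$, so $\mu_{\lambda,\tau}\in R$ for all $\tau$. Second, the Weyl group $W_\lambda$ of $(\bH_\lambda,\bT)$ permutes the weights of each block, so it preserves $R$.

Let $a\in X^*(\bT)$ vanish on $R$, and let $\lambda\mid p$, with $p$ as in Lemma \ref{torus}. Let $\theta$ be the irreducible representation of $\bH_\lambda$ with extremal weight $a$. Its weights lie in the convex hull of $W_\lambda a$, so they all vanish on $R$. Hence all Hodge--Tate numbers of $\theta\circ\psi_\lambda$ are zero. By $(*)$ and Lemma \ref{torus}(ii), the eigenvalue $a(\lambda(t))$ is a $p$-adic unit. In other words $\langle a,\nu_\lambda\rangle=0$.

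This holds for every $\lambda\mid p$, so $a=0$ by Lemma \ref{torus}(iii). Therefore $R=X_*(\bT)_\Q$.
\end{proof}

\subsection{Proof of Theorem \ref{FM}}

For an algebraic representation $\theta$ of $\bH_{\lambda_0}$ and $x\in X_*(\bT)_\Q$, put
$$P_k(x,\theta)=\sum_a\langle a,x\rangle^k,$$
where $a$ runs over the weights of $\theta$ with multiplicity. If $\theta$ is one of the blocks, this is the restriction of a $\Sigma$-invariant polynomial on $\Q^n$. Both parts of the theorem are insensitive to finite extensions of $K$, so we may take all monodromy groups to be connected.

\begin{proof}[Proof of Theorem \ref{FM}(i)]
Take $\rho_1,\rho_2,\rho_3$ as blocks. The representation $\sigma$ is a summand of $\rho_{1,\lambda_0}^\vee\otimes\rho_{3,\lambda_0}$, so it is an algebraic representation of $\bH_{\lambda_0}$. With $e=\dim\sigma$ we have
\begin{align*}
n_1P_1(x,\sigma)&=P_1(x,\rho_3)-P_1(x,\rho_2)-eP_1(x,\rho_1),\\
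n_1P_2(x,\sigma)&=P_2(x,\rho_3)-P_2(x,\rho_2)-eP_2(x,\rho_1)-2P_1(x,\rho_1)P_1(x,\sigma).
\end{align*}
Thus $P_2(\cdot,\sigma)$ is the restriction of a $\Sigma$-invariant quadratic form. It is a sum of squares, and by hypothesis it vanishes at every $\mu_{\lambda_0,\tau}$. By Proposition \ref{key} it is zero. So $\bT$ acts trivially on $\sigma$, and hence so does the connected reductive group $\bH_{\lambda_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FM}(ii)]
Let $\fs_1,\dots,\fs_r$ be the ramified simple factors, and let $\phi_1,\dots,\phi_r$ be the given systems. Choose a basis of the character group of $\bG_{\lambda_0}$. Its elements give de Rham characters of $\Gal_K$, which extend to systems $\chi_1,\dots,\chi_s$ of geometric type. Take as blocks
$$\rho,\ \phi_1,\dots,\phi_r,\ \chi_1,\dots,\chi_s.$$
Projection to the first block identifies $\bH_{\lambda_0}$ with $\bG_{\lambda_0}$. Write
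$$X_*(\bT)_\Q=Z\oplus Y_1\oplus\cdots\oplus Y_r\oplus U.$$
Here $Z$ comes from the center of $\bH_{\lambda_0}$, the space $Y_j$ is spanned by the coroots of $\fs_j$, and $U$ is spanned by the coroots of the remaining simple factors.

The form $P_2(\cdot,\rho)$ is positive definite and invariant under the Weyl group, so this decomposition is orthogonal. The Weyl group acts absolutely irreducibly on $Y_j$. Hence on $Y_j$ the form equals $c_jP_2(\cdot,\phi_j)$ for some $c_j\in\Q$, and $P_2(x,\phi_j)$ depends only on the $Y_j$-component of $x$. The linear forms $P_1(\cdot,\chi_i)$ vanish on $U$ and on every $Y_j$, and they are coordinates on $Z$. So on $Z$ the form is a rational quadratic form $Q$ in these coordinates. Writing $x_U$ for the $U$-component of $x$, we obtain
$$P_2(x_U,\rho)=P_2(x,\rho)-\sum_{j=1}^rc_jP_2(x,\phi_j)-Q\bigl(P_1(x,\chi_1),\dots,P_1(x,\chi_s)\bigr).$$

The right side extends to a $\Sigma$-invariant form on $\Q^n$. The left side is positive semidefinite. It vanishes at each $\mu_{\lambda_0,\tau}$, because the roots of an unramified factor kill $\mu_{\lambda_0,\tau}$. By Proposition \ref{key} the form is zero, so $U=0$.
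\end{proof}

\section{Proof of Theorem \ref{mainK}}\label{secK}

\subsection{Reduction to the ramified factors}

Once Theorem \ref{FM} has removed the unramified factors, we argue as in \cite[Section 4.2]{HL24}.

\begin{proposition}\label{reduction}
Let $K$ be any number field and let $\{\rho_\lambda\}_\lambda$ be of geometric type. Suppose that the ramified simple factors $\fs_1,\dots,\fs_r$ of $\bG_{\lambda_0}$ are isomorphic to $\mathfrak{sl}_2$. Suppose also that, over a finite extension of $K$, each $\phi_{\fs_j}$ is the $\lambda_0$-member of an orthogonal system $\phi_j$ of geometric type. Then:
\begin{enumerate}[\normalfont(i)]
\item $\bG_{\lambda_0}$ has no other simple factors;
\item the subgroups $\bG^\circ_{\lambda,\C}$ of $\GL_{n,\C}$ are all conjugate;
\item for every $\lambda$, the identity component of the monodromy group of $\bigoplus_j\phi_{j,\lambda}$ is $\SO_3^r$.
\end{enumerate}
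\end{proposition}

\begin{proof}
Part (i) is Theorem \ref{FM}(ii). Take $\rho,\phi_1,\dots,\phi_r$ as blocks. Enlarge $K$ so that all $\bH_\lambda$ are connected, and let $\bT$ be the torus of Lemma \ref{torus}. The weights of $\bT$ on the block $\phi_j$ are $\alpha_j,0,-\alpha_j$, where $\pm\alpha_1,\dots,\pm\alpha_r$ are the roots of $\bH_{\lambda_0}\simeq\bG_{\lambda_0}$. The $\alpha_j$ are linearly independent.

Fix $\lambda$. By Theorem \ref{indep}, the monodromy group of $\phi_{j,\lambda}$ is semisimple of rank one. So it is either $\PGL_2$ in its adjoint representation, or $\SL_2$ acting by the sum of its standard and trivial representations. The second preserves no nondegenerate symmetric form, and is excluded. Thus $\bH_\lambda$ maps onto $\PGL_2$, and the block $\phi_j$ is the adjoint action of $\bH_\lambda$ on a simple factor $\mathfrak{sl}_2$ with roots $\pm\alpha_j$.

These $r$ factors are distinct, which proves (iii). There are no others, since $\bH_\lambda$ has semisimple rank $r$ by Theorem \ref{indep}.

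So the roots of $(\bH_\lambda,\bT)$ are independent of $\lambda$. The coroots are too, because each reflection is orthogonal for the standard inner product of $\Q^n$ restricted to $X_*(\bT)_\Q$. Hence there is an isomorphism $\bH_{\lambda,\C}\simeq\bH_{\lambda_0,\C}$ that is the identity on $\bT$.Under this isomorphism the first blocks are representations with the same weights, so they are isomorphic. Their images are $\bG^\circ_{\lambda,\C}$ and $\bG^\circ_{\lambda_0,\C}$, and (ii) follows.
\end{proof}

\subsection{Ramified factors at large primes}

For strictly compatible systems, the automorphy in the next lemma is \cite[Proposition 2.12(b)]{Hui23b}. Deducing oddness from it is an idea of Calegari \cite{Cal11}.

\begin{lemma}\label{large}
Let $K$ be totally real and let $\{\rho_\lambda\}_\lambda$ be of geometric type. There is $C\geq11$ with the following property. If $\ell>C$ and $\fs\simeq\mathfrak{sl}_2$ is a stable regular factor of $\bG_\lambda$, then $\fs$ is odd, and over a finite extension of $K$ the representation $\phi_\fs$ is the $\lambda$-member of an orthogonal system of geometric type.
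\end{lemma}

\begin{proof}
The representation $\phi_\fs$ has Zariski dense image in $\mathrm{Aut}(\fs)=\PGL_2=\SO_3$, and it is contained in $\rho_\lambda\otimes\rho_\lambda^\vee$. Its Hodge--Tate numbers therefore lie in an interval $[-h,h]$ independent of $\lambda$ and $\fs$. For large $\ell$ it is crystalline, $\ell$ is unramified in $K$, and $2h\leq\ell-2$.

The seven-dimensional irreducible representation of $\PGL_2$ occurs in the third tensor power of the adjoint representation. So its composite with $\phi_\fs$ occurs in $(\rho_\lambda\otimes\rho_\lambda^\vee)^{\otimes3}$. By Theorem \ref{resid} this composite is residually irreducible for large $\ell$.

Conjugate the image of $\phi_\fs$ into $\PGL_2(\overline\Z_\ell)$ and let $\Gamma$ be its reduction. Then $\Gamma$ lies in no Borel subgroup. It is not dihedral, $A_4$, $S_4$ or $A_5$, since these groups have no irreducible representation of dimension seven. By Dickson's theorem, $\Gamma$ contains a conjugate of $\PSL_2(\F_\ell)$. This subgroup is perfect, so it lies in the image of $\Gal_{K(\zeta_\ell)}$. It acts irreducibly in the adjoint representation.

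Theorem \ref{potaut} now applies and provides the required system. It also shows that a complex conjugation does not have trace $3$, so $\fs$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainK}]
Take $C$ from Lemma \ref{large}. Then Proposition \ref{reduction} gives (i), and Theorem \ref{resid} gives (ii).
\end{proof}

\begin{remark}
The inequality $\ell_0>C$ can be replaced by conditions that are checked at $\lambda_0$ alone. It is enough that $\ell_0\geq\max(11,2h+2)$, that $\ell_0$ is unramified in $K$ and lies below no place of $S$, and that the residual image of each ramified factor contains a conjugate of $\PSL_2(\F_{\ell_0})$.
\end{remark}

\section{Proof of Theorem \ref{mainQ}}\label{secQ}

We need two standard facts.

\begin{lemma}\label{lift}
Let $\phi:\Gal_\Q\to\PGL_2(\Qb_\ell)$ be continuous and unramified almost everywhere, with de Rham adjoint representation. Then $\phi$ lifts to a representation into $\GL_2(\Qb_\ell)$ that is unramified almost everywhere and de Rham.
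\end{lemma}

\begin{proof}
By Tate's theorem there is a continuous lift $\sigma$ unramified almost everywhere \cite[Proposition 5.3]{Con11}. Since $\sigma\otimes\sigma^\vee$ is de Rham at $\ell$, the main theorem of \cite{DiM13} gives a character $\eta$ of $\Gal_{\Q_\ell}$ such that $\sigma|_{\Gal_{\Q_\ell}}\otimes\eta$ is de Rham. Twist $\sigma$ by the character of $\Gal(\Q(\zeta_{\ell^\infty})/\Q)$ that agrees with $\eta$ on inertia.
\end{proof}

\begin{lemma}\label{potab}
Let $\tau:\Gal_\Q\to\GL_e(\Qb_{\ell_0})$ be irreducible, potentially abelian, unramified almost everywhere and de Rham. Then $\tau$ is the $\lambda_0$-member of a compatible system $\{\Ind_L^\Q(\chi_\lambda\otimes\omega_\lambda)\}_\lambda$, where $\chi$ is an algebraic Hecke character of a number field $L$ and $\omega$ is an Artin representation of $L$. Every member of this system is irreducible.
\end{lemma}

\begin{proof}
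By \cite[Proposition 3.4.1]{Pat19}, $\tau$ is induced from the tensor product of a Lie irreducible representation and a representation of finite image. The first factor is potentially abelian, so it is a character. It is de Rham, so it comes from an algebraic Hecke character. This gives the system.

By Mackey's formula, the endomorphism space of its $\lambda$-member is a sum of spaces $\Hom(\chi_\lambda\otimes\omega_\lambda,\chi_\lambda^g\otimes\omega_\lambda^g)$, taken over fixed open subgroups. Such a space is zero if $\chi^g/\chi$ has infinite order. Otherwise it is a space of homomorphisms between Artin representations. In both cases its dimension is independent of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainQ}]
Take $C$ from Lemma \ref{large}, and let $\fs_1,\dots,\fs_r$ be the ramified simple factors of $\bG_{\lambda_0}$. The Hodge--Tate numbers of $\phi_{\fs_j}$ have the form $-h_j,0,h_j$ with $h_j\neq0$. So each $\fs_j$ is regular. It is odd, either by hypothesis or by Lemma \ref{large}.

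Lemma \ref{lift} lifts $\phi_{\fs_j}$ to a two-dimensional representation satisfying the hypotheses of Theorem \ref{Pan}. We obtain a newform $f_j$ with $\phi_{\fs_j}\simeq\mathrm{ad}^0\rho_{f_j,\lambda_0}$. It has no CM, because $\phi_{\fs_j}$ has Zariski dense image in $\PGL_2$. Proposition \ref{reduction}, applied with $\phi_j=\mathrm{ad}^0\rho_{f_j}$, proves (i). It also shows that $r$ is the semisimple rank.

For $k=(k_1,\dots,k_r)\in\Z_{\geq0}^r$, put $S^k_\lambda=\bigotimes_j\Sym^{k_j}(\rho_{f_j,\lambda})$. Let $\bJ$ be the monodromy group of $\rho_{\lambda_0}\oplus\bigoplus_j\rho_{f_j,\lambda_0}$, and let $\bJ^\der=[\bJ^\circ,\bJ^\circ]$. The kernel of $\bJ\to\bG_{\lambda_0}$ acts by scalars on each $\rho_{f_j,\lambda_0}$, so it is central. Hence $\bJ^\der\to\SL_2^r$ is an isogeny, and so an isomorphism. Put
$$\tau_k=\Hom_{\bJ^\der}(S^k_{\lambda_0},\rho_{\lambda_0}).$$
Evaluation gives an isomorphism of Galois representations
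$$\bigoplus_kS^k_{\lambda_0}\otimes\tau_k\simeq\rho_{\lambda_0}.$$

Each $\tau_k$ is semisimple and de Rham. It is potentially abelian, since $\bJ^\der$ acts trivially on it. Decompose the $\tau_k$ into irreducible pieces and extend these to compatible systems by Lemma \ref{potab}. The two sides of \eqref{dec} are now compatible systems that agree at $\lambda_0$. By the Chebotarev and Brauer--Nesbitt theorems they agree at every $\lambda$. This proves (ii).

For (iii), fix $\lambda$ and a summand $S^k_\lambda\otimes\tau_\lambda$. Consider the monodromy group of $\tau_\lambda\oplus\bigoplus_j\rho_{f_j,\lambda}$. The derived group of its identity component acts trivially on $\tau_\lambda$, and it maps onto $\SL_2^r$ by Proposition \ref{reduction}(iii). So it acts irreducibly on $S^k_\lambda$. Every subrepresentation of $S^k_\lambda\otimes\tau_\lambda$ is therefore of the form $S^k_\lambda\otimes\tau'$, with $\tau'$ a subrepresentation of $\tau_\lambda$. Since $\tau_\lambda$ is irreducible, so is the summand. Residual irreducibility for almost all $\lambda$ follows from Theorem \ref{resid}.
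\end{proof}

\begin{proof}[Proof of Corollary \ref{corX}]
If $\bG_\ell$ is of type $A_1$ for infinitely many $\ell$, then one such prime $\ell_0$ exceeds $C$, and Theorem \ref{mainQ} applies. All simple factors at $\ell_0$ are then odd.

So Theorem \ref{mainQ} also applies to $V_\ell^{\otimes m}(j)$, through the second alternative in (b). This system is thus a sum of compatible systems that are irreducible at every $\lambda$. Such a summand is trivial at one $\lambda$ only if it is trivial at all of them, which proves (i).

The systems attached to newforms \cite{Car86}, Hecke characters and Artin representations have pure Weil--Deligne representations at the places above $p$. These are independent of $\lambda\nmid p$ up to Frobenius semisimplification. Both properties pass to tensor products, symmetric powers and inductions. By \eqref{dec} they hold for $V_\ell$, and the weight is $i$, as one sees at the primes of good reduction.

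An extension of pure Weil--Deligne representations of weight $i$ is pure of weight $i$. So $H^i(X_{\Qb},\Qb_\ell)$ is pure at $p$. A pure Frobenius semisimple Weil--Deligne representation is determined by its underlying Weil representation \cite[Lemma 1.4]{TY07}. This proves (ii).
\end{proof}

\end{document}
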